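\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sX}{\mathsf X}\newcommand{\sY}{\mathsf Y}\newcommand{\sZ}{\mathsf Z}
\newcommand{\sW}{\mathsf W}\newcommand{\sfs}{\mathsf s}\newcommand{\sff}{\mathsf f}
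\newcommand{\scri}{\mathscr I}\newcommand{\ft}{\mathfrak t}
\newcommand{\pa}{\partial}\newcommand{\dd}{\mathrm d}\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\wh}{\widehat}
\newcommand{\Hb}{H_{\mathrm b}}\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\CIc}{C^\infty_{\mathrm c}}\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Bound states on slowly converging spacetimes]{Linear waves with zero energy bound states on spacetimes that converge slowly to Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hintz proved tame estimates for wave-type operators on perturbations of subextremal Kerr spacetimes, provided the perturbation decays faster than $t^{-\aleph}$, where $\aleph$ is the order of the pole of the stationary resolvent at zero energy. We show that $t^{-\aleph}$ decay is needed only for one finite matrix, which is computed from the zero energy operator with frozen coefficients.

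For the wave operator on 1-forms ($\aleph=1$), we allow every positive decay rate. For real coefficients we obtain a necessary and sufficient condition for the tame estimates. The Hodge d'Alembertian of the perturbed metric always satisfies it. For general $\aleph\geq1$, we lower the required decay rate by up to one full power of $t$. Examples on Kerr show that one power is optimal for every integer $\aleph\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be a subextremal Kerr metric of mass $\mathfrak m$ on $\R_t\times X$, where $X=\{x\in\R^3\colon r=|x|\geq\mathfrak m\}$. Here $t$ is the function called $t_*$ in \cite{H}; its level sets cross the event horizon $r=r_+$ and null infinity. On $\{t\geq1\}$, the weights
\[
 \rho_\scri=\frac{t}{t+r},\qquad \rho_+=\frac{t+r}{tr},\qquad \rho_\cK=\frac{r}{t+r}
\]
vanish at null infinity $\scri^+$, at punctured timelike infinity $\iota^+$, and at the Kerr face $\cK^+$, respectively. Note that $\rho_+\rho_\cK=t^{-1}$ and $\rho_\scri\rho_+=r^{-1}$. The \emph{b-derivatives} are $t\pa_t$ and $r\pa_x$. We write $\Cb^k$ for the functions with $k$ bounded b-derivatives, and $\Hb^{k,(\beta_\scri,\beta_+,\beta_\cK)}$ for those with $k$ b-derivatives in $\rho_\scri^{\beta_\scri}\rho_+^{\beta_+}\rho_\cK^{\beta_\cK}L^2(\frac{\dd t\,\dd x}{tr^3})$. Sources and solutions vanish in the past of a fixed Cauchy hypersurface $\{\ft=1\}$; see \S\ref{SsSpaces}. We omit vector bundles from the notation.

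\subsection{Description of the main results}

Let $P_0$ be a stationary wave-type operator on Kerr which is \emph{$\aleph$-admissible} with weight $\beta_+-2$ and loss $\delta$, in the sense of \cite[Definition~5.13 or Remark~5.14]{H}. Roughly, its forward solutions lose $\aleph$ orders of decay at $\cK^+$ and $\delta$ additional orders at $\iota^+$. We assume $\beta_+<\beta_\scri<1+\underline S$, where $r^{-1-\underline S}$ is the decay rate of outgoing waves \cite[\S5.1]{H}. The number
\[
 \nu:=\beta_+-\tfrac12
\]
then lies in an indicial gap $(\nu_-,\nu_+)$ of the zero energy operator $A_0=\wh{P_0}(0)$. Set
\[
 \cS^k=\Hb^{k,(\beta_\scri+1,\,\beta_++2,\,\frac12)},\qquad \cU^k=\Hb^{k,(\beta_\scri,\,\beta_+-\delta,\,\frac12-\aleph)}.
\]

We say that $Q$ has \emph{order $(\ell_+,\ell_\cK)$} if it has the form required of $P-P_0$ in \cite[Definition~5.18]{H}, with these decay rates and a fixed $\ell_\scri>0$, and if all norms $|Q|_k:=\|Q\|_{(0;k),(2\ell_\scri,\ell_+,\ell_\cK)}$ of \cite[Definition~5.23]{H} are finite. Away from $\scri^+$, this means that $Q$ is a second order operator in $r\pa_t,r\pa_x$, with real scalar principal symbol and with coefficients in $\rho_+^{2+\ell_+}\rho_\cK^{\ell_\cK}\Cb^\infty$. All operators $P$ in this paper are \emph{weakly admissible} in the sense of \cite[Definition~5.18]{H}, which only asks for positive decay rates.

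Hintz's main theorem \cite[Theorems~1.8 and 11.1]{H} concerns small perturbations $P-P_0$ of order $(\ell_+,\ell_\cK)$ with
\begin{equation}\label{EqOld}
 \ell_+>\delta,\qquad \ell_\cK>\aleph.
\end{equation}
It states that for some $d$ and all $k$, the forward solution of $Pu=f$ satisfies
\begin{equation}\label{EqTame}
 \|u\|_{\cU^k}\leq C_k\bigl(\|f\|_{\cS^{k+d}}+M_{k+d}\|f\|_{\cS^d}\bigr),
\end{equation}
where $M_k=|P-P_0|_k$. Our aim is to weaken the condition $\ell_\cK>\aleph$.

\subsubsection{General stationary models}

The operator $A_0\colon\Hb^{\infty,\nu}(X)\to\Hb^{\infty,\nu+2}(X)$ has index $0$; the weights here are powers of $r^{-1}$ relative to $L^2(r^{-3}\dd x)$. Let $N$ be the dimension of its kernel. Fix
\begin{itemize}
\item an isomorphism $Z\colon\C^N\to\ker A_0$;
\item an $N$-tuple $L$ of pairings with elements of $\CIc(X^\circ)$ such that $LZ=I$;
\item a map $E\colon\C^N\to\bigcap_{\nu'<\nu_+}\Hb^{\infty,\nu'+2}(X)$ onto a complement of the range of $A_0$.
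\end{itemize}
Define $G_0,G_1$ by $A_0G_0+EG_1=I$ and $LG_0=0$. Fix a smooth function $0\leq\chi\leq1$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put $\zeta=\chi(r/t)$.

Let $Q$ have order $(\ell,\ell)$. Write it with its coefficients on the left, and let $\wh Q_t$ be the operator on $X$ obtained by deleting the terms which contain $\pa_t$. Set
\begin{equation}\label{EqLambda}
 B(t)=\zeta\wh Q_t,\qquad J=\lfloor\aleph/\ell\rfloor,\qquad \Lambda(t)=\sum_{j=0}^{J-1}G_1B(t)\bigl(-G_0B(t)\bigr)^jZ.
\end{equation}
This $N\times N$ matrix is a truncated Rayleigh--Schr\"odinger series. It is the obstruction to deforming the bound states of $A_0$ into bound states of $A_0+B(t)$.

\begin{thm}[Tame estimates below the threshold $\aleph$]\label{ThmGen}
Let $\aleph\geq1$, and suppose that \eqref{EqOld} holds and
\[
 \ell>\max(\delta,\aleph-\theta),\qquad \theta:=\min(1,\nu_+-\nu).
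\]
There exist $d\in\N$ and $\eps_0>0$ with the following property. Let $P=P_0+Q_1+Q$, where $Q_1$ has order $(\ell_+,\ell_\cK)$ and $Q$ has order $(\ell,\ell)$. Suppose that
\[
 M_k:=|Q_1|_k+|Q|_k+\|t^\aleph\Lambda\|_{\Cb^k}
\]
is finite for all $k$, and that $M_d<\eps_0$. Then \eqref{EqTame} holds for all $k$, with $C_k$ independent of $P$.
\end{thm}

For $Q=0$, this is Hintz's estimate for operators with smooth coefficients. The hypotheses on $P_0$ are the same as his.

\subsubsection{The wave operator on 1-forms}

Let $P_0=\Box_{g_0}=\dd\delta_{g_0}+\delta_{g_0}\dd$ act on 1-forms. By \cite[Theorem~14.2]{H}, which rests on the mode analysis of Andersson--H\"afner--Whiting \cite{AHW}, we may take $\aleph=1$, $\underline S=0$, $(\nu_-,\nu_+)=(0,1)$, and any $\delta>\nu$. Since $\nu$ can be arbitrarily small, \emph{Theorem~\ref{ThmGen} allows every $\ell>0$}. The kernel of $A_0$ is spanned by a real 1-form $u_0=O(r^{-1})$, and
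\begin{equation}\label{EqPhi}
 \Box_{g_0}(a(t)u_0)=a'\phi_1+a''\phi_2,\qquad \phi_1,\phi_2\in r^{-3}\Cb^\infty(X),
\end{equation}
where $\phi_1$ is not in the range of $A_0$ \cite[\S14.1]{H}. We take $Z=u_0$, $E=\phi_1$, and $L$ real. We write $\lambda=\Lambda$ for the resulting scalar function.

\begin{thm}[Necessary and sufficient condition]\label{ThmIff}
Let $P_0=\Box_{g_0}$ on 1-forms, let $\frac12<\beta_+<\beta_\scri<1$, and let $\beta_+-\frac12<\delta<\ell<1$. There exist $d\in\N$ and $\eps_0>0$ with the following property. Let $P=P_0+Q$ have real coefficients, where $Q$ has order $(\ell,\ell)$ and $|Q|_d<\eps_0$. Then for each $\gamma\geq0$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every $f\in t^\gamma\cS^\infty$, the forward solution of $Pu=f$ lies in $t^\gamma\cU^\infty$.
\item[\rm(ii)] There exist $C_0,C_1$ and $\gamma'<\gamma+\frac12$ such that
\begin{gather}
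 C_0+t\lambda\geq1,\qquad m:=(C_0+t\lambda)^{-1}\in\Cb^\infty,\label{EqCondA}\\
 \exp\Bigl(-\int_\tau^t\lambda\Bigr)\leq C_1(t/\tau)^{\gamma'}\quad\text{for all }t\geq\tau.\label{EqCondB}
\end{gather}
\end{enumerate}
In this case \eqref{EqTame} holds on the spaces $t^\gamma\cU^k$, $t^\gamma\cS^k$, with $M_k=|Q|_k+\|m\|_{\Cb^k}$. The constants depend on $P$ only through $C_0,C_1,\gamma'$ and a bound for $\|m\|_{\Cb^d}$.
\end{thm}

In particular, (i) holds for \emph{some} $\gamma$ if and only if \eqref{EqCondA} holds. Every small real $\lambda\in t^{-\ell}\Cb^\infty$ occurs, up to an error which does not affect (ii); see \S\ref{SsEx}. Three examples illustrate the criterion.
\begin{itemize}
\item For $\lambda=c/t$, it holds if and only if $c>-\gamma-\frac12$.
\item For $\lambda=ct^{-\ell}$, it holds if and only if $c\geq0$.
\item For $\lambda=ct^{-\ell}\sin^2(\log t)$ with $c>0$, it fails for every $\gamma$, although $\lambda$ has the sign of a damping term.
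\end{itemize}

\begin{cor}[The Hodge d'Alembertian]\label{CorHodge}
Let $\frac12<\beta_+<\beta_\scri<1$ and $\delta>\beta_+-\frac12$, and let $\ell>0$ be arbitrary. Let $g$ be a metric such that $P=\dd\delta_g+\delta_g\dd$, acting on 1-forms, is a sufficiently small perturbation of $\Box_{g_0}$ of order $(\ell,\ell)$. Then \eqref{EqTame} holds with $M_k=|P-P_0|_k$.
\end{cor}

The hypothesis is satisfied, for instance, when the components of $g-g_0$ in the frame $\dd t,\dd x$ are small in $\rho_\scri^{1+\ell_\scri}t^{-\ell}\Cb^\infty$. No field equation is imposed on $g$. By comparison, \eqref{EqOld} requires $g-g_0=O(t^{-1-\eps})$ in bounded spatial regions.

\subsubsection{Optimality}

One might hope that a condition on $\Lambda$ makes every $\ell>0$ acceptable for higher order poles as well. This is false.

\begin{thm}[The exponents $\aleph-1$ and $\aleph$ are sharp]\label{ThmSharp}
For each integer $\aleph\geq2$, there is an $\aleph$-admissible operator $P_0$ on Kerr for which Theorem~\ref{ThmGen} covers all $\ell>\aleph-1$, and for which the following holds. In each of the cases
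\[
 \text{\rm(a)}\ \ 0<\ell<\aleph-1,\ \ \Lambda\equiv0;\qquad\qquad \text{\rm(b)}\ \ \aleph-1<\ell<\aleph,\ \ \Lambda\in t^{-\ell}\Cb^\infty,
\]
there are arbitrarily small $Q$ of order $(\ell,\ell)$, and $f\in\cS^\infty$, such that the forward solution of $(P_0+Q)u=f$ grows faster than every power of $t$.
\end{thm}

We do not settle the endpoint $\ell=\aleph-1$, nor do we claim that $\theta$ is optimal for each individual $P_0$. Our derivative loss $d$ depends on $\ell$.

\subsubsection{Earlier work}

Without bound states, arbitrary positive decay rates are allowed in \cite{HI,H}. Metcalfe--Sterbenz--Tataru \cite{MST} treat slowly varying non-trapping backgrounds under a zero non-resonance condition. Metcalfe--Tataru--Tohaneanu \cite{MTT} prove decay for Maxwell fields on non-stationary backgrounds, assuming local energy decay. The estimates on perturbations of subextremal Kerr in \cite{Sz} concern the Teukolsky equations. In the presence of bound states, the best previous result known to us is that of \cite{H}. Its case $\aleph=2$ is used in the proof of Kerr stability in \cite{HK}, where the metric decays like $t^{-2-\eps}$. We do not examine the condition on $\Lambda$ for the Einstein equations here.

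\subsection{Elements of the proofs}

We use the microlocal and spectral estimates of \cite{H} as black boxes. We also use the approximation argument from the proof of \cite[Theorem~11.1]{H}.

The first step is to show that a forward solution of $P_0$ is the sum of a modulated bound state $Za(t)$ and a remainder with better decay, and that $a$ has one more b-derivative than the source. We then modify $P$, by a causal operator of finite spatial rank, so that the slowly decaying part $Q$ acts only on the remainder. The modified operator satisfies tame estimates with no condition on $\Lambda$.

To undo the modification, we replace $Z$ by approximate bound states of the frozen operators. The resulting error gains a factor $t^{-1}$ and costs one b-derivative of $a$, which is the derivative gained in the first step. For 1-forms, this reduces $Pu=f$ exactly to a scalar equation $a'+\lambda a+\cC a=F$ with a decaying memory term $\cC$.

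Following instantaneous eigenstates is the idea behind the adiabatic theorem \cite{Kato}. Amplitude equations for bound states under time-dependent perturbations appear, for example, in \cite{SW}. Grushin problems are surveyed in \cite{SZ}, and are used for the stationary 1-form operator in \cite[\S14]{H}. The persistence of zero modes of the Hodge d'Alembertian under stationary perturbations, which underlies Corollary~\ref{CorHodge}, was exploited on Kerr--de~Sitter space in \cite{HV}.

\subsection{Outline}

In \S\ref{SSetup} we state the results from \cite{H} that we use, and prove three elementary lemmas. The stationary model is analyzed in \S\ref{SStat}. Theorems~\ref{ThmGen} and \ref{ThmIff} are proved in \S\ref{SFwd} and \S\ref{SOne}, respectively. Corollary~\ref{CorHodge} and Theorem~\ref{ThmSharp} are proved in \S\ref{SApp}.

\section{Analytic setup}\label{SSetup}

\subsection{Causality and function spaces}\label{SsSpaces}

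Let $L$ be supported in $\{r\leq r_0\}$. We use the time function $\ft$ of \cite[Lemma~5.16]{H}. By the formula at the end of its construction, we can arrange that
\[
 ct\leq\ft\leq t,\qquad \ft\geq c_0t+c_1\ \ \text{with equality for }r\leq r_0,
\]
for positive constants $c,c_0,c_1$. For functions of $t$ alone, we set $\ft:=c_0t+c_1$. All functions vanish for $\ft<1$; on the line, we write this region as $t<t_0$.

An operator is \emph{causal} if it preserves the property of vanishing in $\{\ft<T\}$, for every $T$. Forward solution operators, $L$, $(1+\pa_t)^{-1}$, and the maps $a(t)\mapsto w(t,x)a(t)$ are causal. Causal operators act on functions which lie in the relevant space only locally in time.

The \emph{e3b-vector fields} are spanned by $r\pa_t,r\pa_x$ in $r\leq5t$, and by $t\pa_t$, $r\pa_r$, $(t/r)^{1/2}\pa_\omega$ in $r\geq t$, where $\pa_\omega$ stands for rotations. The space $H_{\rm e3b;b}^{(\sfs;k)}$ has variable e3b-order $\sfs$ and $k$ additional b-derivatives \cite[\S3.2]{H}. We use the density $\frac{\dd t\,\dd x}{tr^3}$ and distributions which are extendible across $r=\mathfrak m$. Put
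\[
 \cX^{j,k}_{p,q}=\rho_\scri^{\beta_\scri}\rho_+^{\beta_+-p}\rho_\cK^{\frac12-q}H_{\rm e3b;b}^{(\sfs+j;k)},\qquad \cY^{j,k}_{p,q}=\rho_\scri\rho_+^2\,\cX^{j,k}_{p,q}.
\]
The lower indices measure losses, so $t^\gamma\cX_{p,q}=\cX_{p+\gamma,q+\gamma}$. Fix $\varkappa$ and integers $n_1,n_0$ by
\[
 \max(\delta,\aleph-\theta)<\varkappa<\ell,\qquad n_1=\lceil\aleph\rceil,\qquad n_0=2+n_1+\lceil d_\aleph\rceil,
\]
where $d_\aleph\geq0$ is the margin in \cite[Remark~5.14]{H}.

We take for $\sfs$ the order function constructed in \cite[Proposition~6.4]{H}. We choose its margin so large that $\sfs+j$ is admissible for all $|j|\leq n_0+1$ and for $(p,q)=(0,0),(\delta,0),(\delta,\aleph),(\varkappa,\varkappa)$. As in \cite[\S10.3]{H}, we regard it as translation-invariant in $r\leq5t$. It is $<-2$ near the outgoing radial sets and the flow lines which connect them, that is, near the closure of $\operatorname{span}(\dd t)$ over $r=\infty$.

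Fix an integer $j_0\geq\sup|\sfs|+n_0$. By \cite[Lemma~3.21]{H}, and since e3b-vector fields are b-vector fields,
\begin{equation}\label{EqIncl}
 \cS^{k+j_0}\subset\cY^{0,k}_{0,0},\qquad \cX^{0,k+j_0}_{\delta,\aleph}\subset\cU^k,
\end{equation}
and these become equalities for $k=\infty$. Amplitudes are measured in the spaces
\[
 \cZ^{j,k}_p=\bigl\{a(t)\colon \pa_t^i(t\pa_t)^l(t^{-p}a)\in L^2(\dd t)\ \text{for}\ i\leq j_0+j,\ l\leq k\bigr\}.
\]
We extract them by means of the causal operator
\[
 \cA=(1+\pa_t)^{-D}L,\qquad D=2j_0+2.
\]
We also write $p_n=\sum_{j=1}^n(1+\pa_t)^{-j}$, so that $1-(1+\pa_t)^{-n}=p_n\pa_t$.

Let $k_0,d_0$ be large fixed integers; we shall take $d\geq k_0+d_0+2j_0$. For any of our scales of norms, set
\[
 \tn{u}_k=\|u\|_k+M_{k+d_0}\|u\|_{\min(k,k_0)}.
\]
A linear map $T$ is \emph{tame} if $\tn{Tu}_k\leq C_k\tn{u}_k$ for all $k\geq0$. Compositions of tame maps are tame. The letter $\eps$ denotes small positive numbers which do not depend on $k$.

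\subsection{Results from \cite{H}}

The following statements hold when $P-P_0$ has positive orders and is small in a fixed norm.

\smallskip\noindent\textbf{(H1)} \emph{Regularity} \cite[Theorem~8.14]{H}. For $j'<j$ and $(p,q)$ as above,
\[
 \tn{u}_{\cX^{j,k}_{p,q}}\leq C_k\bigl(\tn{Pu}_{\cY^{j,k}_{p,q}}+\tn{u}_{\cX^{j',k}_{p,q}}\bigr),
\]
and the left side is finite if the right side is.\footnote{In the second display of that theorem, the weights on $Pu$ should be read as in its first display.}

\smallskip\noindent\textbf{(H2)} \emph{Products and finite times} \cite[Proposition~3.28, Lemma~8.8, Propositions~8.6 and 8.9]{H}. Multiplication by $w\in\Cb^\infty$ is tame, with $\|w\|_{\Cb^k}$ in the role of $M_k$. In particular, an operator $Q$ of order $(\ell_+,\ell_\cK)$ is tame $\cX^{j,k}_{p,q}\to\cY^{j-2,k}_{p-\ell_+,q-\ell_\cK}$. For $k\leq k_0$ its norm is $O(|Q|_d)$. For fixed $T$, the map $\chi(t/T)P^{-1}\colon\cY^{0,k}\to\cX^{0,k}$ is tame; the lower indices are irrelevant here.

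\smallskip\noindent\textbf{(H3)} \emph{The stationary problem} \cite[Theorem~10.1, Remark~10.17]{H}. The map $P_0^{-1}\colon\cY^{-2,k}_{0,0}\to\cX^{-2-d_\aleph,k}_{\delta,\aleph}$ is bounded. Moreover, the first step of the proof in \cite[\S10.3]{H} gives a bounded map $\cY^{-2,k}_{0,0}\ni f\mapsto U'\in\cX^{-2,k}_{0,0}$ such that $f-P_0U'$ is bounded in $\cY^{-2,k}_{0,0}$ and supported in $\{t\geq t_0+1,\ r\leq4t\}$.

\smallskip\noindent\textbf{(H4)} \emph{Spectral theory.} Let $\sX^k$ be the space $H_{\rm3b;b}^{(\sfs-2;k),(\beta_+-2,0)}$ of \cite{H} on $\R\times X$, and let $\sY^k=r^{-2}\sX^k$. For functions supported in $\{t\geq t_0,\ r\leq5t\}$, their norms are equivalent to those of $\cX^{-2,k}_{0,0}$ and $\cY^{-2,k}_{0,0}$. By \cite[Lemma~3.9]{H}, the norm of $\sX^k$ is given by the $L^2(\dd\sigma)$-norms of $\sigma^i(\sigma\pa_\sigma)^j\hat u(\sigma)$, $i+j\leq k$, in certain spaces $\sX^{k-i-j}_\sigma$ on $X$; similarly for $\sY^k$.

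We write $T(\sigma)=O_*(|\sigma|^p)$ if, for all $j$ and $k$, the norm of
\begin{equation}\label{EqConormal}
 (\sigma\pa_\sigma)^jT(\sigma)\colon\sY_\sigma^{k+j}\to\sX_\sigma^k
\end{equation}
is $O(|\sigma|^p)$ as $\sigma\to0$ in $\operatorname{Im}\sigma\geq0$. Either space may be replaced by $\C^N$. We need three facts.
\begin{enumerate}
\item[(a)] For $\sigma\neq0$ with $\operatorname{Im}\sigma\geq0$, the spectral family $\wh{P_0}(\sigma)$ is Fredholm of index $0$. Its domain contains every $w\in r^C\Cb^\infty$ with $\wh{P_0}(\sigma)w\in\CIc(X)$. If it is invertible for all these $\sigma$, then the norms \eqref{EqConormal} of its inverse are polynomially bounded for real $\sigma$ away from $0$. See \cite[Theorem~9.5 and its proof, Theorem~9.16]{H}.
\item[(b)] Let $E_0\colon\C^N\to\CIc(X)$ map onto a complement of the range of $A_0$. Then $\bigl(\begin{smallmatrix}\wh{P_0}(\sigma)&E_0\\ L&0\end{smallmatrix}\bigr)$ is invertible for small $\sigma$, and its inverse is $O_*(1)$. See \cite[Theorem~9.41, Remark~9.42]{H}.
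\item[(c)] For $|\sigma|\leq1$ and $\nu'>\nu$, the inclusions $r^{-\nu'}\Cb^\infty\subset\sX^k_\sigma$ and $(r^{-1}+|\sigma|)^2r^{-\nu'}\Cb^\infty\subset\sY_\sigma^k$ are uniformly bounded. This follows from the comparison with b-Sobolev spaces in \cite[\S13.2]{H}, since $\sfs<-2$ at the outgoing set.
\end{enumerate}
Finally, by \cite[Theorem~9.36, Corollary~9.43]{H}, we have $Z\in r^{-\nu'}\Cb^\infty$ for all $\nu'<\nu_+$. Also, $G_0\colon\Hb^{s-1,\nu'+2}\to\Hb^{s,\nu'}$ and $G_1$ are bounded for all $\nu'\in(\nu_-,\nu_+)$ and all large $s$.

\subsection{Three lemmas}

Set $\psi=\zeta$ for Theorem~\ref{ThmGen} and $\psi=1$ for Theorem~\ref{ThmIff}, and put $\sZ=\psi Z$. Fix $\nu'<\nu_+$ with $\nu'>\nu$ and $\nu'>\nu+\aleph-\varkappa$. In the case of Theorem~\ref{ThmIff}, we also require $\nu'>\beta_\scri$ and $\nu'>\nu+1-\delta$.

\begin{lemma}[Modulated profiles]\label{LemmaProf}
The operator $\cA\colon\cX^{-n_0,k}_{p,q}\to\cZ^{2,k}_q$ is bounded. If $w\in\psi r^{-\nu'}\Cb^\infty$, then $a\mapsto wa$ is tame as a map
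\[
 \cZ^{0,k}_0\to\cX^{2,k}_{0,0}\qquad\text{and}\qquad\cZ^{0,k}_\aleph\to\cX^{2,k}_{\varkappa,\aleph}.
\]
For $w\in\psi r^{-2-\nu'}\Cb^\infty$, the same holds with $\cY$ in place of $\cX$. In the case of Theorem~\ref{ThmIff}, one may replace $\varkappa$ by $\delta$.
\end{lemma}

\begin{proof}
The first claim holds since $L$ maps into functions of $t$ of Sobolev order $-j_0$, and $(1+\pa_t)^{-1}$ gains one derivative.

For the others, divide by the weights and use (H2). By the choice of $\nu'$, it remains to show that $h=t^{1/2}r^{-\eps}a(t)$ lies in $H_{\rm e3b;b}^{(\sfs+2;k)}$ when $a\in\cZ_0^{0,k}$. As b-derivatives preserve this form, we may take $k=0$. All $r\pa_x$-derivatives of $h$ lie in $L^2$. The common characteristic set of the e3b-vector fields tangent to the level sets of $t$ is the closure of $\operatorname{span}(\dd t)$. Away from this set, $h$ therefore has every e3b-order. Near it, we have $\sfs+2<0$ for large $r$, while for bounded $r$ we use the $j_0$ time derivatives of $a$.
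\end{proof}

\begin{lemma}[Volterra equations]\label{LemmaVolt}
Let $\cB$ be a causal linear operator on functions of $t$.
\begin{enumerate}
\item If $\cB\colon H^{n-1}_{\rm loc}\to H^n_{\rm loc}$ is continuous, $n\geq1$, then $I+\cB$ has a continuous causal inverse on $H^n_{\rm loc}$.
\item If $\cB\colon\cZ^{0,k}_{p+\eps}\to\cZ^{1,k}_p$ is tame, then $(I+\cB)^{-1}$ is tame on $\cZ^{1,k}_p$. The same holds with $k+1$ in place of $k$ throughout.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\leq T$. Causality, an extension operator at $\tau$, and Sobolev embedding give
\[
 \|\cB a\|^2_{H^n(-\infty,\tau)}\leq C_T\|a\|^2_{H^{n-1}(-\infty,\tau)}\leq C_T'\int_{t_0}^\tau\|a\|^2_{H^n(-\infty,\tau')}\,\dd\tau'.
\]
Thus the Neumann series converges on $(-\infty,T)$, with a bound depending only on $C_T'$ and $T$. This proves (1).

In (2), $\cB$ is compact on $\cZ_p^{1,k}$, and $I+\cB$ is injective by (1). Hence it is invertible. For each $\eta>0$, there are $C,T$ such that
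\[
 \|a\|_{\cZ^{0,k}_{p+\eps}}\leq\eta\|a\|_{\cZ^{1,k}_p}+C\|a\|_{L^2(t_0,T)}.
\]
Insert this into the estimate for $a=(I+\cB)a-\cB a$ and absorb the first term. The second term is bounded using (1). Doing this first for $k\leq k_0$ and then for $k>k_0$ gives the tame bound.
\end{proof}

\begin{lemma}[Growing weights]\label{LemmaWeight}
A causal tame map $T$ between two of our scales remains tame when both scales are multiplied by $t^\gamma$, $\gamma>0$.
\end{lemma}

\begin{proof}
Let $\{\chi_i\}$ be a dyadic partition of unity in $t$, and let $\tilde\chi_i$ be dyadic cutoffs with $\tilde\chi_i\chi_i=\chi_i$. The sums $\sum\pm\chi_i$ and $\sum\pm\tilde\chi_i$ are bounded in $\Cb^\infty$, and the average of their product over all choices of signs is $1$. Since our spaces are Hilbert spaces, averaging gives $\|u\|_k^2\sim\sum\|\chi_iu\|_k^2$. By causality, $\chi_iT\chi_j=0$ for $j>i+C$. Hence
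\[
 2^{-i\gamma}\tn{\chi_iTu}_k\leq C_k\sum_{j\leq i+C}2^{-(i-j)\gamma}\,2^{-j\gamma}\tn{\chi_ju}_k,
\]
and Young's inequality finishes the proof.
\end{proof}

\section{Sharper estimates for the stationary model}\label{SStat}

\begin{prop}[Splitting off the bound states]\label{PropStat}
Let $U=P_0^{-1}f$, $a=\cA U$, and $v=U-\sZ a$. Then for all $k$,
\[
 \|U\|_{\cX^{-n_0,k}_{\delta,\aleph}}+\|v\|_{\cX^{-n_0,k}_{\varkappa,\varkappa}}+\|a\|_{\cZ^{1,k+1}_\aleph}\leq C_k\|f\|_{\cY^{-2,k}_{0,0}}.
\]
\end{prop}

For the 1-form wave operator, a decomposition of this kind appears in the proof of \cite[Theorem~14.2]{H}. Here we derive it from $\aleph$-admissibility alone. We first extract spectral information.

\begin{lemma}[The resolvent of an admissible operator]\label{LemmaRes}
The resolvent $R(\sigma)=\wh{P_0}(\sigma)^{-1}$ exists for all $\sigma\neq0$ with $\operatorname{Im}\sigma\geq0$. For every $\varkappa'>\aleph-\theta$,
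\[
 LR=O_*(|\sigma|^{-\aleph}),\qquad R-(1-i\sigma)^{-D}ZLR=O_*(|\sigma|^{-\varkappa'}).
\]
\end{lemma}

\begin{proof}
\pfstep{Testing with slowly varying sources.} Let $e\in\CIc(X)$, $\varphi\in\CIc((1,\frac54))$, and $T\geq1$. Set $u_T=P_0^{-1}(\varphi(t/T)e)$. By admissibility and Sobolev embedding, every b-derivative of $u_T$ is $O(T^{1/2}t^{\aleph-1/2}r^C)$ for a fixed $C$. Thus $\tilde u_T(s)=T^{-\aleph}u_T(Ts)$ is a bounded family of symbols in $s$, supported in $s\geq1$, with values in $r^C\Cb^\infty(X)$. Its Fourier transform $w_T(z)$ is therefore smooth on $\{\operatorname{Im}z\geq0\}\setminus\{0\}$, with local bounds which are uniform in $T$. It satisfies
\[
 \wh{P_0}(\sigma)\,T^\aleph w_T(T\sigma)=\hat\varphi(T\sigma)e.
\]
Given $\sigma\neq0$, take $T=1$ and $\hat\varphi(\sigma)\neq0$. By (H4a), the range of $\wh{P_0}(\sigma)$ contains $\CIc(X)$. This subspace is dense, so $\wh{P_0}(\sigma)$ is invertible.

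Next take $0\leq\varphi\not\equiv0$, so that $\hat\varphi(z)\neq0$ for $|z|\leq2$. Choosing $T\sim|\sigma|^{-1}$ gives $LRE_0=O_*(|\sigma|^{-\aleph})$.

\pfstep{The Grushin problem.} Let $\tilde G_0(\sigma),\tilde G_1(\sigma)$ be the entries of the first column of the inverse in (H4b). Then $R=\tilde G_0+RE_0\tilde G_1$ and $L\tilde G_0=0$. This proves the first estimate. Since $L(R-ZLR)=0$, we also have
\[
 R-ZLR=\tilde G_0\bigl(I-\wh{P_0}(\sigma)Z\,LR\bigr).
\]
As $A_0Z=0$, we have $\wh{P_0}(\sigma)Z\in\sigma r^{-1-\nu''}\Cb^\infty$ for all $\nu''<\nu_+$, with polynomial dependence on $\sigma$. For $0\leq\theta'<\theta$,
\[
 |\sigma|r^{-1-\nu''}\leq|\sigma|^{\theta'}(r^{-1}+|\sigma|)^2r^{-(\nu''-\theta')},
\]
and we can choose $\nu''$ with $\nu''-\theta'>\nu$. By (H4c), $\wh{P_0}(\sigma)Z$ is conormal of size $|\sigma|^{\theta'}$ in every $\sY_\sigma^k$. Hence $R-ZLR=O_*(|\sigma|^{\theta'-\aleph})$. Finally, $(1-(1-i\sigma)^{-D})ZLR=O_*(|\sigma|^{1-\aleph})$.
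\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropStat}]
The bound for $U$ is (H3). Below, ``bounded'' means bounded by $C_k\|f\|_{\cY^{-2,k}_{0,0}}$.

\pfstep{Reductions.} Suppose that a summand $U'$ of $U$ is bounded in $\cX^{-n_0,k}_{\delta,0}$. Then $\cA U'$ is bounded in $\cZ^{2,k}_0\subset\cZ^{1,k+1}_\aleph$, where we use $\aleph\geq1$. Also, $U'-\sZ\cA U'$ is bounded in $\cX^{-n_0,k}_{\varkappa,\varkappa}$ by Lemma~\ref{LemmaProf}. Such summands can thus be discarded. By (H3) and density, we may therefore assume that $f$ is smooth and compactly supported in $\{t>t_0,\ r<5t\}$.

Let $\kappa=(1+\pa_t)^{-n}$, with $n$ large depending on $k$. Then
\[
 f=\kappa f_1+\pa_t^{n_1}f_2,\qquad f_1=\sum_{j<n_1}(1-\kappa)^jf,\qquad f_2=p_n^{n_1}f.
\]
Both $f_i$ are bounded in $\sY^k$ and supported in $\{t>t_0,\ r<5t\}$. They have compact spatial support and decay exponentially in $t$. Put $U_1=P_0^{-1}\kappa f_1$ and $U_2=\pa_t^{n_1}P_0^{-1}f_2$, so that $U=U_1+U_2$.

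For $p>0$, let $\pa_t^{-p}$ be convolution with $t_+^{p-1}/\Gamma(p)$, and let $\pa_t^p$ be its causal inverse. Fix $\varkappa'\in(\aleph-\theta,\varkappa)$. We claim that
\begin{equation}\label{EqMult}
 \kappa U_2\ \ \text{and}\ \ w:=\pa_t^{\varkappa'}(U_1-Z\cA U_1)\ \ \text{are bounded in }\sX^k,\qquad \pa_t^\aleph\cA U_1\ \ \text{is bounded in }\cZ_0^{1,k}.
\end{equation}
Indeed, as in the proof of Lemma~\ref{LemmaRes}, the Fourier transform of $P_0^{-1}f_i$ is $R\hat f_i$ on $\{\operatorname{Im}\sigma\geq0\}\setminus\{0\}$. By that lemma, the three multipliers which produce the functions in \eqref{EqMult} from $f_1,f_2$ are $O_*(1)$. In particular, their boundary values have no part supported at $\sigma=0$. For large $|\sigma|$, the factor $(1-i\sigma)^{-n}$ compensates for the polynomial growth in (H4a). Now \eqref{EqMult} follows from the Leibniz rule and Plancherel's theorem.

\pfstep{The term $U_2$.} By \eqref{EqMult}, $\zeta U_2$ is bounded in $\cX^{-2-n,k}_{0,0}$. By (H3), $(1-\zeta)U_2$ is bounded in $\cX^{-n_0,k}_{\delta,0}$. Moreover $P_0^{-1}f_2\in\cU^\infty$, and $\pa_t=t^{-1}\cdot t\pa_t$, so all norms of $U_2$ in $\cX^{j,k}_{\delta,0}$ are finite. Apply (H1) to $P_0U_2=\pa_t^{n_1}f_2$ with $j=-n_0$ and $j'=j-1$. Then use the standard interpolation inequality
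\[
 \|U_2\|_{\cX^{j-1,k}_{\delta,0}}\leq\eta\|U_2\|_{\cX^{j,k}_{\delta,0}}+C_\eta\|U_2\|_{\cX^{j-n,k}_{\delta,0}}.
\]
It follows that $U_2$ is bounded in $\cX^{-n_0,k}_{\delta,0}$, and it can be discarded.

\pfstep{The term $U_1$.} We have $t^{-p}\pa_t^{-p}b(t)=\Gamma(p)^{-1}\int_0^1(1-s)^{p-1}b(ts)\,\dd s$. This operator is bounded on $L^2$ and commutes with $t\pa_t$. Hence $\pa_t^{-p}\colon\cZ^{1,k}_0\to\cZ^{1,k}_p$ is bounded for $p\geq0$. Taking $p=\aleph$ and $p=\aleph-1$, we conclude from \eqref{EqMult} that $a_1=\cA U_1$ is bounded in $\cZ_\aleph^{1,k+1}$. Next, write
\[
 U_1-\sZ a_1=\zeta\,\pa_t^{-\varkappa'}w+(1-\zeta)U_1-(\psi-\zeta)Za_1.
\]
The last two terms vanish near $\cK^+$. They are bounded in $\cX^{-n_0,k}_{\varkappa,\varkappa}$ by (H3) and Lemma~\ref{LemmaProf}.

For the first term, restricted to $t\leq2T$, we may multiply the convolution kernel by $\chi(t/2T)$. The Fourier transform of the truncated kernel, and each of its $\sigma\pa_\sigma$-derivatives, is $O(T^{\varkappa'})$. Thus $T^{-\varkappa'}\chi(t/T)\zeta\pa_t^{-\varkappa'}w$ is bounded in $\cX^{-2,k}_{0,0}$, uniformly in $T$. Since $\varkappa'<\varkappa$, summation over dyadic $T$ completes the proof.
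\end{proof}

\section{Forward solutions and tame estimates}\label{SFwd}

Sections~\ref{SsApprox} and \ref{SsMod} use no assumption on $\Lambda$, and hold with $M_k=|Q_1|_k+|Q|_k$. They apply in the settings of both Theorem~\ref{ThmGen} and Theorem~\ref{ThmIff}; in the latter, $Q_1=0$.

\subsection{Approximate bound states}\label{SsApprox}

Put $W=\sum_{j=0}^J(-G_0B)^jZ$ and $\sW=\zeta(W-Z)$. From $A_0G_0=I-EG_1$, we obtain
\begin{equation}\label{EqW}
 (A_0+B)W-E\Lambda=B(-G_0B)^JZ\in t^{-(J+1)\ell}r^{-2-\nu'}\Cb^\infty,\qquad (J+1)\ell>\aleph.
\end{equation}
Furthermore, $W-Z\in t^{-\ell}r^{-\nu'}\Cb^\infty$ and $\Lambda\in t^{-\ell}\Cb^\infty$. These functions are polynomials in $B$ of fixed degree. By the Moser product estimates, their weighted $\Cb^k$-norms are at most $C_k|Q|_{k+d_0}$; we increase $d_0$ accordingly.

\begin{lemma}[Error terms]\label{LemmaErr}
The following maps are tame:
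\begin{gather*}
 Q\sZ\colon\cZ^{0,k}_\aleph\to\cY^{0,k}_{0,\aleph},\qquad (P_0+Q_1)\sZ\colon\cZ^{0,k+1}_\aleph\to\cY^{0,k}_{\varkappa,\varkappa},\qquad \sW\colon\cZ^{0,k}_\aleph\to\cX^{2,k}_{0,\aleph},\\
 \cR:=Q\sZ+P\sW-\psi E\Lambda\colon\cZ^{0,k+1}_{\aleph+\eps}\to\cY^{0,k}_{0,0}.
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma~\ref{LemmaProf}, $\sZ$ and $t^\ell\sW$ map $\cZ^{0,k}_\aleph$ to $\cX^{2,k}_{\varkappa,\aleph}$, and $t^\ell\psi E\Lambda$ maps it to $\cY^{2,k}_{\varkappa,\aleph}$. Together with (H2), \eqref{EqOld} and $\varkappa<\ell$, this proves the claims for $Q\sZ$, $Q_1\sZ$ and $\sW$. It also proves all claims in the region $r\geq t/2$, where the $\cK^+$-order is irrelevant.

In $r\leq t$, all cutoffs equal $1$. There we have $r\pa_t=(r/t)\,t\pa_t$, and so
\[
 P_0-A_0,\ \ t^\ell(Q-B)\ \in\ \rho_\cK r^{-2}\Cb^\infty\Diff^1_{\rm e3b}\circ t\pa_t.
\]
These operators map $\cX^{1,k+1}_{p,q}$ to $\cY^{0,k}_{p,q-1}$. Since $A_0Z=0$ and $\aleph-1<\varkappa$, the claim for $P_0\sZ$ follows. In the same region,
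\[
 \cR a=\bigl((A_0+B)W-E\Lambda\bigr)a+(Q-B)(Wa)+(P_0-A_0)(\sW a)+Q_1(\sW a).
\]
Let $a\in\cZ^{0,k+1}_\aleph$. The four terms lie in $\cY^{0,k}_{\varkappa-\ell,q}$, where $q$ equals $\aleph-(J+1)\ell$, $\aleph-1-\ell$, $\aleph-1-\ell$, and $\aleph-\ell-\ell_\cK$, respectively. All of these indices are negative. The same computation for $a\in t^\eps\cZ^{0,k+1}_\aleph$ gives the result.
\end{proof}

\subsection{The modified operator}\label{SsMod}

Define
\begin{equation}\label{EqSharp}
 P^\sharp=P-Q\sZ\cA=P_0+Q_1+Q(I-\sZ\cA).
\end{equation}

\begin{prop}[Forward solutions of $P^\sharp$]\label{PropSharp}
If $|Q_1|_d+|Q|_d$ is sufficiently small, then $P^\sharp$ has a unique forward solution operator $G$. It is causal, and the maps
\[
 G\colon\cY^{0,k}_{0,0}\to\cX^{0,k}_{\delta,\aleph},\qquad \cA G\colon\cY^{0,k}_{0,0}\to\cZ^{1,k+1}_\aleph
\]
are tame.
\end{prop}

\begin{proof}
\pfstep{Finite times.} The equation $P^\sharp U=f$ is equivalent to
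\[
 U=P^{-1}(f+Q\sZ a),\qquad (I-\cA P^{-1}Q\sZ)a=\cA P^{-1}f.
\]
By (H2) and Lemma~\ref{LemmaProf}, Lemma~\ref{LemmaVolt}(1) applies to the second equation. This gives existence, uniqueness and causality, with $U\in\cX^{0,k}$ locally in time.

\pfstep{A priori estimate.} Let $a=\cA U$ and $v=U-\sZ a$, and set
\[
 \cN_k=\tn{U}_{\cX^{0,k}_{\delta,\aleph}}+\tn{v}_{\cX^{0,k}_{\varkappa,\varkappa}}+\tn{a}_{\cZ^{1,k+1}_\aleph},\qquad \cE_k=\tn{Q_1U+Qv}_{\cY^{-2,k}_{0,0}}.
\]
Assume that $\cE_k<\infty$. From \eqref{EqSharp}, we have
\[
 P_0U=f-Q_1U-Qv,\qquad PU=f+Q\sZ a,\qquad Pv=f-(P_0+Q_1)\sZ a.
\]
Apply Proposition~\ref{PropStat} to the first equation. Then apply (H1), with $j=0$ and $j'=-n_0$, to the other two, and bound their right sides by Lemma~\ref{LemmaErr}. This gives
\begin{equation}\label{EqApriori}
 \cN_k\leq C_k\bigl(\tn{f}_{\cY^{0,k}_{0,0}}+\cE_k\bigr)<\infty.
\end{equation}
For $k\leq k_0$, (H2) gives $\cE_k\leq C(|Q_1|_d+|Q|_d)\cN_k$, which we absorb.

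For $k>k_0$, we use \eqref{EqOld} and $\ell>\varkappa$ to bound $\cE_k$ by the norms of $t^{-\eps}U$ and $t^{-\eps}v$. Splitting at $t\sim T$ and using (H2) for bounded times, we obtain
\[
 \cE_k\leq C_kT^{-\eps}\cN_k+C_{k,T}\bigl(\tn{f}_{\cY^{0,k}_{0,0}}+\tn{\chi(t/T')a}_{\cZ^{0,k}_\aleph}\bigr),\qquad T'=CT.
\]
Fix $T$ so large that the first term can be absorbed in \eqref{EqApriori}. Since $\cN_k$ controls more derivatives of $a$ than the last norm does, that norm is at most $\eta\cN_k+C_\eta(1+M_{k+d_0})\cN_{k_0}$ by interpolation. Hence, for all $k$,
\begin{equation}\label{EqNk}
 \cN_k\leq C_k\tn{f}_{\cY^{0,k}_{0,0}}.
\end{equation}

\pfstep{Approximation.} Replace $Q_1$ and $Q$ by $\chi(t/\tau)Q_1$ and $\chi(t/\tau)Q$. Their norms are bounded by a constant times those of $Q_1$ and $Q$, uniformly in $\tau$. For the corresponding solutions, $\cE_k$ is finite by the first step. Thus \eqref{EqNk} holds uniformly in $\tau$. By causality, these solutions agree with $Gf$ on $\{\ft<c\tau\}$. Taking weak limits as $\tau\to\infty$ proves \eqref{EqNk} for $Gf$.
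\end{proof}

\subsection{Proof of Theorem~\ref{ThmGen}}

Put $\cB_1=\cA G\cR$ and $\cB_2=\cA G\,\psi E\Lambda$. By Lemmas~\ref{LemmaProf} and \ref{LemmaErr} and Proposition~\ref{PropSharp}, these are causal tame maps
\[
 \cB_1\colon\cZ^{0,k+1}_{\aleph+\eps}\to\cZ^{1,k+1}_\aleph,\qquad \cB_2\colon\cZ^{0,k}_\aleph\to\cZ^{1,k+1}_\aleph.
\]
For $k\leq k_0$, the norm of $\cB_2$ is $O(\eps_0)$. So $I+\cB_2$ has a causal inverse, given by a Neumann series. Since $\cB_2$ gains a b-derivative, induction on $k$ shows that this inverse is tame on $\cZ^{1,k+1}_\aleph$. We apply Lemma~\ref{LemmaVolt}(2) to $(I+\cB_2)^{-1}\cB_1$, and obtain a solution $a\in\cZ_\aleph^{1,k+1}$ of
\[
 (I+\cB_1+\cB_2)a=\cA Gf
\]
which depends tamely on $f\in\cY^{0,k}_{0,0}$.

Set $U=G(f-\cR a-\psi E\Lambda a)$. Then $\cA U=a$, so $u=U+\sW a$ satisfies
\[
 Pu=f-\cR a-\psi E\Lambda a+Q\sZ a+P\sW a=f.
\]
Thus $u$ is the forward solution, and $P^{-1}\colon\cY^{0,k}_{0,0}\to\cX^{0,k}_{\delta,\aleph}$ is tame. Now \eqref{EqTame} follows from \eqref{EqIncl}.\qed

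\section{The wave operator on 1-forms}\label{SOne}

We now prove Theorem~\ref{ThmIff}. Thus $\aleph=1$, $\psi=1$, $\sZ=u_0$, and $Q_1=0$. Write $\cD=\pa_t+\lambda$.

\subsection{Exact reduction to a scalar equation}

Set
\[
 \cR'a=\cR a-(\lambda a)'\phi_2,\qquad \cF=\pa_t\cA G,\qquad \cC=\cF\cR'.
\]
By Lemma~\ref{LemmaProf}, $\cR'$ has the same mapping property as $\cR$. By Proposition~\ref{PropSharp} and Lemma~\ref{LemmaWeight}, the maps
\begin{equation}\label{EqC}
 \cF\colon\cY^{0,k}_{\gamma,\gamma}\to\cZ^{1,k}_\gamma,\qquad \cC\colon\cZ^{0,k+1}_{1+\gamma+\eps}\to\cZ^{1,k}_\gamma
\end{equation}
are causal and tame. Lemma~\ref{LemmaVolt}(1), applied to $\cC\cD^{-1}$, shows that
\begin{equation}\label{EqEff}
 a'+\lambda a+\cC a=F
\end{equation}
has a unique smooth forward solution for each smooth $F$. The solution depends continuously on $F$, locally in time.

\begin{prop}[The effective equation]\label{PropEff}
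The map $\cF\colon t^\gamma\cS^\infty\to\cZ^{0,\infty}_\gamma$ is onto. Let $f\in t^\gamma\cS^\infty$ and $u=P^{-1}f$, and let $a$ solve \eqref{EqEff} with $F=\cF f$. Then
\begin{equation}\label{EqEffEst}
 \tn{u}_{\cX^{0,k}_{\delta+\gamma,1+\gamma}}\leq C_k\bigl(\tn{f}_{\cY^{0,k}_{\gamma,\gamma}}+\tn{a}_{\cZ^{0,k+1}_{1+\gamma}}\bigr).
\end{equation}
Conversely, if $u\in t^\gamma\cU^\infty$, then $a\in\cZ^{0,\infty}_{1+\gamma}$.
\end{prop}

\begin{proof}
Let $U=G(f-\cR'a)$ and $b=\cA U$. Then $b'=\cF f-\cC a=a'+\lambda a$. By \eqref{EqPhi},
\[
 P_0\bigl((a-b)u_0\bigr)=-\lambda a\phi_1-(\lambda a)'\phi_2.
\]
Since $PU=f-\cR'a+Q(bu_0)$, it follows from the definition of $\cR'$ that
\begin{equation}\label{EqSol}
 u=U+(a-b)u_0+\sW a.
\end{equation}
This gives \eqref{EqEffEst}. Applying $\cA$ to \eqref{EqSol}, and using $(b-a)'=\lambda a$, we find
\[
 \cA u=a+p_D(\lambda a)+\cA\sW a.
\]
The operator $p_D\lambda+\cA\sW$ gains one time derivative and a factor $t^{-\ell}$. Thus Lemma~\ref{LemmaVolt}(2) proves the converse statement.

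For surjectivity, let $F\in\cZ_\gamma^{0,\infty}$. Put $b=\pa_t^{-1}F\in\cZ^{0,\infty}_{1+\gamma}$ and $U=\bigl((1+\pa_t)^Db\bigr)u_0$. Then $\cA U=b$, and $U-bu_0$ is $u_0$ times an element of $\cZ^{0,\infty}_\gamma$. By \eqref{EqPhi} and Lemma~\ref{LemmaProf}, the function $f=P^\sharp U=P_0U+Q(U-bu_0)$ lies in $t^\gamma\cS^\infty$. It satisfies $\cF f=b'=F$.
\end{proof}

We pass to logarithmic time $s=\log t$, and denote $\pa_s$ by a dot. With $a=t^{\gamma+\frac12}\alpha$ and $F=t^{\gamma-\frac12}\sff$, the equation $\cD a=F$ becomes
\begin{equation}\label{EqLog}
 \dot\alpha+\mu\alpha=\sff,\qquad \mu=t\lambda+\gamma+\tfrac12.
\end{equation}
The weighted b-Sobolev norms of $a$ and $F$ become the standard Sobolev norms of $\alpha$ and $\sff$. Put $\Phi(s,s')=\exp(-\int_{s'}^s\mu)$. Condition \eqref{EqCondB} says that $\Phi(s,s')\leq C_1e^{-c(s-s')}$ for $s\geq s'$ and some $c>0$.

We shall twice use Glaeser's inequality \cite{Gl}: a nonnegative function $h$ which is bounded in $C^2$ on a half-line satisfies $\dot h^2\leq Ch$ away from the endpoint.

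\subsection{Sufficiency}

\begin{lemma}[Maximal regularity]\label{LemmaODE}
Under condition {\rm(ii)}, the map $\cD^{-1}\colon\cZ^{0,k}_\gamma\to\cZ^{0,k+1}_{1+\gamma}$ is tame, with $M_k=|Q|_k+\|m\|_{\Cb^k}$.
\end{lemma}

\begin{proof}
By \eqref{EqCondB} and Young's inequality, $\|\alpha\|_{L^2}\leq C\|\sff\|_{L^2}$. Set $z=\alpha/m$ and $h=\sff+(C_0-\gamma-\frac12)\alpha$. Then \eqref{EqLog} reads $\pa_s(mz)+z=h$. For $z_k=\pa_s^kz$, this gives
\begin{equation}\label{EqZk}
 m\dot z_k+\bigl(1+(k+1)\dot m\bigr)z_k=h_k:=\pa_s^kh-\sum_{j=2}^{k+1}\binom{k+1}{j}(\pa_s^jm)\,z_{k+1-j}.
\end{equation}
Multiply by $\bar z_k$, take real parts, and integrate over $(-\infty,S)$. The boundary term is nonnegative, so
\[
 \int\bigl(1+(k+\tfrac12)\dot m\bigr)|z_k|^2\,\dd s\leq\|h_k\|\,\|z_k\|,
\]
where all norms are those of $L^2(-\infty,S)$.

We have $\dot m^2\leq Cm$; near $t_0$, this holds because $m$ is bounded below. Hence there is $m_k>0$ such that the factor in the integral is at least $\frac12$ wherever $m\leq m_k$. On the set $\{m>m_k\}$, we have $|z_0|\leq|\alpha|/m_k$. For $k\geq1$, \eqref{EqZk} with $k-1$ in place of $k$ gives $|z_k|\leq C_k(|h_{k-1}|+|z_{k-1}|)$ on this set. Therefore $\|z_0\|\leq C\|\sff\|$ and
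\[
 \|z_k\|\leq C_k\bigl(\|h_k\|+\|h_{k-1}\|+\|z_{k-1}\|\bigr),\qquad k\geq1.
\]
By the Moser estimates, $\|h_k\|\leq C_k(\|h\|_{H^k}+\|z\|_{H^{k-1}}+\|m\|_{C^{k+1}}\|z_0\|)$. Since $\dot\alpha=h-z$, induction on $k$ and the limit $S\to\infty$ yield
\[
 \|\alpha\|_{H^{k+1}}\leq C_k\bigl(\|\sff\|_{H^k}+\|m\|_{C^{k+1}}\|\sff\|_{L^2}\bigr).
\]
This controls $k$ b-derivatives of $a'$ and $a/t$ in $t^\gamma L^2$. The additional $j_0$ time derivatives follow inductively from $a''=F'-\lambda a'-(t\lambda')\,a/t$.
\end{proof}

Assume (ii). It then also holds with $\gamma+\eps$ in place of $\gamma$. By \eqref{EqC} and Lemma~\ref{LemmaODE}, Lemma~\ref{LemmaVolt}(2) applies to $\cC\cD^{-1}$. Thus
\[
 a=\cD^{-1}(I+\cC\cD^{-1})^{-1}\cF f\in\cZ^{0,k+1}_{1+\gamma}
\]
depends tamely on $f$. Now \eqref{EqEffEst} and \eqref{EqIncl} give the tame estimate, and hence (i).

\subsection{Necessity}

Assume (i). By Proposition~\ref{PropEff}, the solution operator of \eqref{EqEff} maps $\cZ_\gamma^{0,\infty}$ into $\cZ^{0,\infty}_{1+\gamma}$. By the closed graph theorem, for each $k$ there is an $n$ such that
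\begin{equation}\label{EqCG}
 \|a\|_{\cZ^{0,k}_{1+\gamma}}\leq C\|F\|_{\cZ^{0,n}_\gamma}.
\end{equation}
Fix $0\leq\varphi\in\CIc((0,4))$ with $\varphi=1$ on $[1,3]$. For large $S$, solve \eqref{EqEff} with $F=t^{\gamma-\frac12}\varphi(s-S)$, and let $\alpha=t^{-\gamma-\frac12}\operatorname{Re}a$. This function vanishes for $s\leq S$. Since $\mu$ is real, \eqref{EqC} and \eqref{EqCG} give, for all $k$,
\begin{equation}\label{EqTest}
 \dot\alpha+\mu\alpha=\sff,\qquad \|\alpha\|_{H^k}\leq C_k,\qquad \|\sff-\varphi(\cdot-S)\|_{H^k}\leq C_ke^{-\eps S}.
\end{equation}

\pfstep{Step 1. All derivatives of $\vartheta=\arctan\mu$ are bounded.} Given a large $s_0$, take $S=s_0-2$, and let $h=\sff-\dot\alpha=\mu\alpha$. Fix a small $c>0$. If $|\alpha|+|h|\geq c$ at $s_0$, then the claim at $s_0$ follows from
\[
 \dot\vartheta=\frac{\alpha\dot h-h\dot\alpha}{\alpha^2+h^2}.
\]
Otherwise $\dot\alpha(s_0)\geq\frac34$, so $\dot\alpha\geq\frac12$ on an interval of fixed length around $s_0$. If $c$ is small enough, $\alpha$ has a zero $s_1$ in this interval, and $h(s_1)=0$ as well. Then $\mu$ is the quotient of $h/(s-s_1)$ by $\alpha/(s-s_1)\geq\frac12$. Both functions have bounded derivatives of all orders, and hence so does $\vartheta$ at $s_0$.

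\pfstep{Step 2. $\mu$ is bounded below.} Suppose that $\mu(\log T)=-K$ along a sequence with $T,K\to\infty$. By Step~1 and Glaeser's inequality, $(\vartheta+\frac\pi2)^{1/2}$ is Lipschitz for large $s$. Its value at $\log T$ is $K^{-1/2}(1+o(1))$. Thus $\mu=-K(1+o(1))$ for $|s-\log T|\leq2K^{-3/4}$.

Put $\omega=K/T$, which tends to $0$ because $\lambda\to0$. Put also $y=\omega(t-T)$ and $y_1=K^{1/4}$. Then $\lambda/\omega=-1+o(1)$ for $0\leq y\leq y_1+1$. Solve \eqref{EqEff} with $F=\omega\varphi(y)$. The solution vanishes for $y\leq0$ and satisfies
\begin{equation}\label{EqResc}
 \pa_ya+(\lambda/\omega)a=\varphi-b,\qquad b=\omega^{-1}\cC a.
\end{equation}
Write $\|h\|_{(y)}=\sum_{i\leq j_0}\|\pa_t^ih\|_{L^2((0,y),\dd y)}$. By \eqref{EqCG} and \eqref{EqC}, there is an $n$ such that
\begin{equation}\label{EqPoly}
 |a(y_1)|+\|b\|_{(y_1)}\leq CK^n=o(e^{y_1/2}).
\end{equation}

For $y\leq y_1-1$, cut off $a$ between $y$ and $y+1$. By causality, this does not change $b$ on $(0,y)$. Apply \eqref{EqC} with $k=0$, and use $\omega T\geq1$. This gives the first inequality in
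\begin{equation}\label{EqMemory}
\begin{split}
 \|b\|_{(y)}&\leq CT^{-\eps}\bigl(\|\pa_ya\|_{(y+1)}+\|a\|_{(y+1)}\bigr)\\
 &\leq C'T^{-\eps}\bigl(1+\|b\|_{(y+1)}+\|a\|_{L^2(0,y+1)}\bigr).
\end{split}
\end{equation}
The second one follows by differentiating \eqref{EqResc}, since $\pa_t=\omega\pa_y$ and all $t$-derivatives of $\lambda/\omega$ are bounded.

Let $\cN=\sup_{0\leq y\leq y_1}e^{-y/2}\|b\|_{(y)}$. Integrate \eqref{EqResc} \emph{backwards} from $y_1$:
\begin{equation}\label{EqBack}
 a(y)=e^{\int_y^{y_1}\lambda/\omega}a(y_1)-\int_y^{y_1}e^{\int_y^{y'}\lambda/\omega}(\varphi-b)(y')\,\dd y'.
\end{equation}
Since $\lambda/\omega\leq-\frac34$, \eqref{EqPoly} gives $|a(y)|\leq C(1+\cN)e^{y/2}$. We now use \eqref{EqMemory} for $y\leq y_1-1$ and \eqref{EqPoly} for $y\geq y_1-1$. This yields $\cN\leq CT^{-\eps}(1+\cN)+o(1)$, so $\cN\to0$. But then \eqref{EqBack} implies
\[
 0=a(0)\longrightarrow-\int e^{-y}\varphi(y)\,\dd y\neq0,
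\]
which is a contradiction.

We can therefore choose $C_0$ such that $C_0+t\lambda\geq1$. With $C_0'=C_0-\gamma-\frac12$, we have $m=\cos\vartheta/(\sin\vartheta+C_0'\cos\vartheta)$. The denominator equals $(\mu+C_0')(1+\mu^2)^{-1/2}$ and is bounded below by a positive constant. Thus Step~1 gives \eqref{EqCondA}.

\pfstep{Step 3. Exponential decay of $\Phi$.} We adapt an argument of Datko \cite{Da}. By Step~2, $\Phi(s,s')\leq e^{C(s-s')}$. Also, $\Phi(s,s')\geq e^{-4C}\Phi(s,S)$ for $S\leq s'\leq S+4$. Fix $\Delta>4$. Duhamel's formula for \eqref{EqTest} gives
\[
 \alpha(s)\geq c\,\Phi(s,S)-C_\Delta e^{-\eps S},\qquad S+4\leq s\leq S+\Delta,
\]
where $c>0$ is independent of $\Delta$ and $S$. Hence for $S\geq S(\Delta)$, the $L^2$- and $L^\infty$-norms of $\Phi(\cdot,S)$ on $(S,S+\Delta)$ are at most a constant $C_2$ which is independent of $\Delta$. It follows that
\[
 \Delta\,\Phi(S+\Delta,S)^2=\int_S^{S+\Delta}\Phi(S+\Delta,s)^2\,\Phi(s,S)^2\,\dd s\leq C_2^4.
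\]
For $\Delta>4C_2^4$, we obtain $\Phi(S+\Delta,S)\leq\frac12$ for all large $S$. Iterating this inequality proves \eqref{EqCondB}. The proof of Theorem~\ref{ThmIff} is complete.\qed

\section{Applications and examples}\label{SApp}

\subsection{The Hodge d'Alembertian}

\begin{proof}[Proof of Corollary~\ref{CorHodge}]
We may assume $\ell<1$. The assertion becomes stronger if we decrease $\beta_+$ without decreasing $\beta_+-\delta$. We may thus also assume $\nu<\delta<\ell$. By Theorem~\ref{ThmGen} with $Q_1=0$, it suffices to prove
\begin{equation}\label{EqHodge}
 \|t^{1+\eps}\lambda\|_{\Cb^k}\leq C_k|Q|_{k+d},\qquad \eps=(J+1)\ell-1\in(0,\ell].
\end{equation}
We take $\nu'=\frac34$ in \eqref{EqW}.

\pfstep{Freezing the metric.} Write $g=g_0+h$, and consider the stationary metrics $g_\tau=g_0+\chi(r/\tau)h(\tau,\cdot)$. Let $A^{(0)}_\tau$ and $A^{(1)}_\tau$ be the zero energy operators of their Hodge d'Alembertians on functions and on 1-forms. Then $A_\tau^{(1)}\dd=\dd A_\tau^{(0)}$. Moreover, $A_\tau^{(1)}$ is symmetric for the pairing $\la\cdot,\cdot\ra_\tau$ induced by $g_\tau$. We have
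\begin{equation}\label{EqFrozen}
 A_0+B(\tau)-A_\tau^{(1)}\in\tau^{-1-\ell}r^{-1}\Cb^\infty\Diff^2_{\rm b}(X).
\end{equation}
Indeed, for $r\leq\tau$, each term of the difference contains a time derivative of $h$. For $\tau\leq r\leq2\tau$, its coefficients are $O(\tau^{-\ell}r^{-2})$. For $r\geq2\tau$, it vanishes.

\pfstep{An approximate dual state.} Let $A^{(0)}$ be the scalar zero energy operator of $g_0$. It annihilates the indicator function $\Psi_0$ of $\{r>r_+\}$. The 1-form $\dd\Psi_0$ spans the cokernel of $A_0$, so $\la\phi_1,\dd\Psi_0\ra\neq0$ \cite[\S14.1]{H}.

The operator $A^{(0)}$ is invertible for weights in $(0,1)$ \cite[proof of Theorem~12.2]{H}. By duality, it has a right inverse $G^*\colon\dot H_{\rm b}^{-s,2+\nu'}\to\dot H_{\rm b}^{-s+1,\nu'}$ on distributions supported in $X$, for all large $s$. Put $B'=A_\tau^{(0)}-A^{(0)}$ and
\[
 \Psi=\sum_{j=0}^J(-G^*B')^j\Psi_0,\qquad\text{so that}\qquad A_\tau^{(0)}\Psi=B'(-G^*B')^J\Psi_0.
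\]
This is well-defined: $B'$ annihilates constants, so $B'\Psi_0$ is supported at $r=r_+$. For some fixed $s$, we have $\dd\Psi=\dd\Psi_0+O(\tau^{-\ell})$ in $\dot H_{\rm b}^{-s,1+\nu'}$, and $A_\tau^{(0)}\Psi=O(\tau^{-1-\eps})$ in $\dot H_{\rm b}^{-s,2+\nu'}$.

\pfstep{Conclusion.} Pair \eqref{EqW} with $\dd\Psi$ and use \eqref{EqFrozen}. The pairings converge because $2(1+\nu')>3$. We obtain
\[
 \lambda(\tau)\la\phi_1,\dd\Psi\ra_\tau=\la A_\tau^{(1)}W,\dd\Psi\ra_\tau+O(\tau^{-1-\eps})=\la W,\dd A_\tau^{(0)}\Psi\ra_\tau+O(\tau^{-1-\eps})=O(\tau^{-1-\eps}).
\]
For small $h$, the pairing on the left is bounded away from $0$. Every error term vanishes with $h$, involves a bounded number of its spatial derivatives, and may be differentiated along $\tau\pa_\tau$. The Moser estimates now give \eqref{EqHodge}.
\end{proof}

\subsection{Examples}\label{SsEx}

The explicit formula for $u_0$ in \cite[\S14]{H} gives $u_0(\pa_t)=r/\varrho^2$, where $\varrho^2$ is the usual Kerr function, comparable to $r^2$. Thus $\pi(u)=\varrho^2r^{-1}u(\pa_t)$ is a stationary bundle map of size $O(r)$, and $\pi(u_0)=1$.

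Given a real function $\lambda_0\in t^{-\ell}\Cb^\infty$, the potential $Q=\lambda_0\,\phi_1\otimes\pi$ has order $(\ell,\ell)$. It satisfies $Bu_0=\lambda_0\zeta\phi_1$. Now $G_0\phi_1=0$, $G_1\phi_1=1$, and $(1-\zeta)\phi_1=O(t^{-1+\nu})$ in $\Hb^{\infty,2+\nu}(X)$. Hence $\lambda-\lambda_0\in t^{-1-(\ell-\nu)}\Cb^\infty$. Such an error affects neither \eqref{EqCondA} nor \eqref{EqCondB}. This justifies the remarks after Theorem~\ref{ThmIff}.

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
Set $V=(\phi_1+\phi_2\pa_t)\circ\pi\in r^{-2}\Diff^1_{\rm3b}$. By \eqref{EqPhi}, $\Box_{g_0}(au_0)=V(a'u_0)$. On $\aleph$-tuples of 1-forms, define
\[
 (P_0u)_j=\Box_{g_0}u_j+Vu_{j+1},\qquad 1\leq j\leq\aleph,\qquad u_{\aleph+1}:=0.
\]

\pfstep{Admissibility.} This is a stationary wave-type operator with $\underline S=0$. Being triangular, it inherits the indicial gap $(0,1)$ and tf-admissibility from $\Box_{g_0}$. Conjugation by a constant diagonal matrix makes the off-diagonal part arbitrarily small, so $P_0$ is also trapping admissible.

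Let $\nu\in(0,\frac12)$. The proof of \cite[Theorem~14.2]{H} writes $\Box_{g_0}^{-1}f=v+au_0$ for $f\in H_{\rm3b;b}^{(\sfs;k),(\nu+\frac12,0)}$. Here $v\in H_{\rm3b;b}^{(\sfs;k),(\nu-\frac32,0)}$, and all time derivatives of $a'$ have $k$ b-derivatives in $L^2(\dd t)$. Both terms are supported in $t\geq1$. We solve $P_0u=f$ from the last component upwards, using
\[
 \Box_{g_0}^{-1}V(au_0)=(\pa_t^{-1}a)u_0.
\]
We find $u_j=v_j+a_ju_0$. Each $v_j$ is like $v$, up to a loss of fewer than $\aleph$ orders of 3b-regularity. Each $a_j$ is a sum of at most $\aleph$-fold integrals of functions like $a'$. By \cite[Lemma~14.5]{H}, $P_0$ is therefore $\aleph$-admissible in the sense of \cite[Remark~5.14]{H}, with any loss $\delta>\aleph-1+\nu$. Since $\theta=1-\nu$ and $\nu$ can be arbitrarily small, Theorem~\ref{ThmGen} covers all $\ell>\aleph-1$.

Finally, $\phi_1$ is not in the range of $\wh{\Box_{g_0}}(0)$. Hence $\ker A_0$ is spanned by $(u_0,0,\dots,0)$.

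\pfstep{Growing solutions.} Let $i=2$ in case (a) and $i=1$ in case (b). Put $n=\aleph-i+1$, so that $\ell<n$. For small $\eta>0$, let $Q$ have the single nonzero component
\[
 (Qu)_\aleph=(-1)^n\eta\,V(t^{-\ell}u_i).
\]
Then $Q$ has order $(\ell,\ell)$, so $\Lambda\in t^{-\ell}\Cb^\infty$. In case (a) we have $BZ=0$, and hence $\Lambda\equiv0$.

The tuple $u=(a_j(t)u_0)_j$ solves $(P_0+Q)u=0$ provided that $a_j'=-a_{j+1}$ for $j<\aleph$ and
\[
 a_i^{(n)}=\eta t^{-\ell}a_i.
\]
Take a solution whose derivatives of orders $0,\dots,n-1$ are positive at $t_0$. For every $C$, we have $\eta t^{-\ell}\geq Ct^{-n}$ for large $t$. Comparison with the Euler equation $y^{(n)}=Ct^{-n}y$ then shows that $a_i$ grows faster than every power of $t$.

Now $(1-\chi(t/t_0))u$ is a forward solution. By \eqref{EqPhi}, its source has compact support in $t$ and lies in $r^{-3}\Cb^\infty$. Since $\beta_\scri<1$, the source belongs to $\cS^\infty$.
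\end{proof}

\begin{thebibliography}{AHW22}

\bibitem[AHW22]{AHW} L.~Andersson, D.~H\"afner, and B.~F. Whiting. Mode analysis for the linearized Einstein equations on the Kerr metric: the large $\mathfrak a$ case. arXiv:2207.12952.

\bibitem[Dat72]{Da} R.~Datko. Uniform asymptotic stability of evolutionary processes in a Banach space. \emph{SIAM J. Math. Anal.} 3 (1972), 428--445.

\bibitem[Gla63]{Gl} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13 (1963), 203--210.

\bibitem[Hin23]{HI} P.~Hintz. Linear waves on asymptotically flat spacetimes. I. arXiv:2302.14647.

\bibitem[Hin26a]{H} P.~Hintz. (Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications. arXiv:2606.28008.

\bibitem[Hin26b]{HK} P.~Hintz. Nonlinear stability of subextremal Kerr black holes. arXiv:2606.28253.

\bibitem[HV15]{HV} P.~Hintz and A.~Vasy. Asymptotics for the wave equation on differential forms on Kerr--de Sitter space. arXiv:1502.03179.

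\bibitem[Kat50]{Kato} T.~Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} 5 (1950), 435--439.

\bibitem[MST17]{MST} J.~Metcalfe, J.~Sterbenz, and D.~Tataru. Local energy decay for scalar fields on time dependent non-trapping backgrounds. arXiv:1703.08064.

\bibitem[MTT14]{MTT} J.~Metcalfe, D.~Tataru, and M.~Tohaneanu. Pointwise decay for the Maxwell field on black hole space-times. arXiv:1411.3693.

\bibitem[SW98]{SW} A.~Soffer and M.~I. Weinstein. Nonautonomous Hamiltonians. arXiv:chao-dyn/9807004.

\bibitem[SZ07]{SZ} J.~Sj\"ostrand and M.~Zworski. Elementary linear algebra for advanced spectral problems. \emph{Ann. Inst. Fourier} 57 (2007), 2095--2141.

\bibitem[Sze26]{Sz} J.~Szeftel. Teukolsky equations in perturbations of Kerr. arXiv:2609.40315.

\end{thebibliography}

\end{document}
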